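\documentclass[10pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bm{\eps}}
\newcommand{\bsigma}{\bm{\sigma}}
\newcommand{\bTheta}{\bm{\Theta}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bff}{\bm{f}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
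\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\rY}{\mathrm{Y}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\rh}{\mathrm{h}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\ra}{\mathrm{a}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\ro}{\mathrm{o}}
\newcommand{\rt}{\mathrm{t}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\srd}{\,\mathrm{d}}
\newcommand{\mre}{\mathrm{e}}
\newcommand{\ice}{\mathrm{ice}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
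\newcommand{\cV}{\mathcal{V}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\del}{\partial}
\newcommand{\oG}{\overline{G}}
\newcommand{\ddt}{\frac{\rd}{\rd t}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Long-time dynamics and breakdown for a landfast ice model]{Long-time dynamics and finite-time breakdown for a landfast ice model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hibler's viscous-plastic sea-ice model and its extension to landfast ice, both with the usual regularization of the stress.
Brandt and Mehlmann obtained global and time-periodic strong solutions near constant states when diffusion is added to the balance laws, and they left both questions open for the model without diffusion.
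We answer both.
Without diffusion, the equilibria form an infinite-dimensional set, each of them is stable, and nearby solutions are global and converge exponentially to an equilibrium.
This holds for every tensile strength parameter $k_\rt \in [0,1]$ and every regularization parameter, and with Coriolis force, ocean drag and basal stress included.
Small time-periodic forces generate time-periodic solutions if $k_\rt < 1$, whereas this fails for $k_\rt = 1$.
For the model with diffusion, we remove the smallness condition on the regularization parameter that was imposed for $k_\rt = 1$.
Finally, we disprove global strong well-posedness for general data, both with and without diffusion.
On an annulus and on a disc, respectively, there are smooth data, arbitrarily close to a given constant equilibrium in the supremum norm, whose strong solutions break down in arbitrarily short time without any external force.
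\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Most climate models describe the polar ice cover by the viscous-plastic model of Hibler \cite{Hib:79}.
It couples a momentum equation for the ice velocity with two transport equations for the mean thickness and the concentration of the ice.
Landfast ice is held in place by the coast or by the seabed.
To capture it, Lemieux et al.~\cite{LDBRSF:16} supplemented Hibler's equations with a tensile strength, measured by a parameter $k_\rt \in [0,1]$, and with a basal stress.

The rigorous theory of these equations is young.
Brandt, Disser, Haller-Dintelmann and Hieber \cite{BDHH:22} added diffusion to the transport equations and proved local well-posedness as well as global well-posedness near constant equilibria.
Time-periodic solutions of that system were found in \cite{BH:23}.
Without diffusion, local well-posedness is due to Liu, Thomas and Titi \cite{LTT:22} for a modified stress, and to Brandt \cite{Bra:25} for the stress of \cite{BDHH:22}.
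Global weak solutions for large data are available for the momentum equation alone, with prescribed ice mass and ice strength and without convection, see Dingel and Disser \cite{DD:25}, Denk, Gmeineder and Hieber \cite{DGH:25} and Schneider \cite{Sch:26}.
For a Voigt regularization of the related elastic-viscous-plastic model, global well-posedness is proved in \cite{BLTT:25}.

Our starting point is the article \cite{BM:26} of Brandt and Mehlmann on the landfast ice model.
They prove local well-posedness with and without diffusion.
With diffusion, they also show that constant equilibria are stable when all forces are switched off \cite[Thm.~4.1]{BM:26}, and that small periodic forces lead to periodic solutions \cite[Thm.~5.2]{BM:26}.
For $k_\rt = 1$, both results assume that the regularization parameter of the stress is small.
In \cite[Sec.~7]{BM:26}, the long-time dynamics and the existence of periodic solutions without diffusion are listed as open, also for Hibler's original model.

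\subsection{Contributions and comparison with earlier work}
\

We prove the following four results.
\begin{enumerate}[(1)]
    \item Without diffusion, \emph{every} equilibrium is stable, and nearby solutions exist globally and converge to an equilibrium (Theorem~\ref{thm:global}).
    The equilibrium may be far from constant, and no parameter of the model has to be small.
    \item With diffusion, the smallness condition in \cite[Thm.~4.1(ii)]{BM:26} is unnecessary (Proposition~\ref{prop:diffusive}).
    \item Without diffusion, all small periodic forces admit periodic solutions if and only if $k_\rt < 1$ (Theorem~\ref{thm:periodic}).
    In contrast to \cite[Assumption~5.1]{BM:26}, the basal stress parameter is arbitrary.
    \item Strong solutions can break down in finite time, with and without diffusion (Theorem~\ref{thm:breakdown}).
    Hence, neither Theorem~\ref{thm:global} nor \cite[Thm.~4.1]{BM:26} extends to all smooth data, or even to smooth data that are close to a constant equilibrium in $\rL^\infty$.
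\end{enumerate}
The results (1), (3) and (4) include Hibler's model, for which $k_\rt = 0$ and the basal stress vanishes.

The proof of (1) uses Lagrangian coordinates and maximal regularity with exponential weights.
This strategy is known from compressible fluids, see Enomoto and Shibata \cite{ES:13}.
The closest result is that of Piasecki and Zatorska \cite{PZ:21}, who treat a Newtonian fluid with two transported densities near constant states.
For such two-fluid systems, Vasseur and Zatorska \cite{VZ:26} recently proved the stability of non-constant equilibria at the level of finite-energy weak solutions.
We reach non-constant equilibria in strong norms by taking the pressure modulo constants as the only unknown besides the velocity.
This removes the infinite-dimensional kernel of the linearization.
For the existence part of (3), we follow Valli's idea \cite{Val:83} of deducing periodicity from stability in a weaker norm.

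The mechanism behind (4) is that the viscous-plastic stress stays bounded as the strain rate grows, so it cannot stop a compression front from steepening.
For the scalar Burgers equation with a saturating viscous flux, this effect was found by Kurganov and Rosenau \cite{KR:97} and by Goodman, Kurganov and Rosenau \cite{GKR:99}.
Liu, Thomas and Titi \cite{LTT:26} study an equation of this type as a toy model for sea-ice.
We know of no earlier breakdown result for the coupled system.
Our tool is the relative entropy with a shift, due to Leger \cite{Leg:11}, and its weighted version, due to Vasseur \cite{Vas:13} and Kang and Vasseur \cite{KV:16}.
These authors use it to prove that shocks are stable.
We show that along a \emph{strong} solution, the optimally shifted functional decreases at a fixed positive rate.
Since it is non-negative and initially as small as we wish, the solution must cease to exist.
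The sign of the stress terms is controlled by comparison with velocity profiles that carry no radial stress.

Section~\ref{sec:model} contains the equations, the classification of equilibria and uniqueness.
Global well-posedness is proved in Section~\ref{sec:global}, periodic solutions are treated in Section~\ref{sec:periodic}, and the breakdown is established in Section~\ref{sec:breakdown}.
The results from the literature that enter the proofs are stated in Appendix~\ref{sec:tools}.

\section{Governing equations and strong solutions}\label{sec:model}

The ice occupies a bounded $\rC^2$-domain $G \subset \bR^2$.
Its state is $\bu = (\bv,h,A)$, with velocity $\bv$, mean thickness $h$ and concentration $A$.
For the constant density $\rho > 0$, the equations read
\begin{equation}\label{eq:model}
    \left\{
    \begin{aligned}
        \rho h \bigl(\del_t \bv + (\bv \cdot \nabla) \bv\bigr) &= \dv \bsigma + \bff(\bv,h,A), &&\text{in } G,\\
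        \del_t h + \dv(h \bv) &= d_\rh \Delta h, &&\text{in } G,\\
        \del_t A + \dv(A \bv) &= d_\rA \Delta A, &&\text{in } G,\\
        \bv &= 0, &&\text{on } \del G.
    \end{aligned}
    \right.
\end{equation}
We consider the \emph{parabolic-hyperbolic case} $d_\rh = d_\rA = 0$ and the \emph{fully parabolic case} $d_\rh$, $d_\rA > 0$.
In the latter, we add the conditions $\del_\nu h = \del_\nu A = 0$ on $\del G$.

Let $\beps(\bv) = \sym \nabla \bv$.
For a symmetric matrix $\beps$ with trace-free part $\beps'$, we set
\begin{equation*}
    \bS \beps \coloneqq (\tr \beps) \bI + \frac{2}{e^2} \beps', \qquad |\beps|_\bS^2 \coloneqq \beps : \bS \beps, \qquad \bTheta(\beps) \coloneqq \frac{\bS \beps}{\sqrt{\delta^2 + |\beps|_\bS^2}}.
\end{equation*}
Here $e \ge 1$ is the aspect ratio of the yield ellipse, and $\delta > 0$ is the regularization parameter, called $\Delta_{\min}$ in \cite{BM:26}.
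As in \cite[Sec.~3.1]{BM:26}, the stress and the ice strength are
\begin{equation}\label{eq:stress}
    \bsigma = P \bigl(a \bTheta(\beps(\bv)) - b \bI\bigr), \quad P = P(h,A) = P^* h \, \mre^{-c^*(1-A)}, \quad a \coloneqq \frac{1+k_\rt}{2}, \quad b \coloneqq \frac{1-k_\rt}{2},
\end{equation}
with constants $P^*$, $c^* > 0$.
The map $\bTheta$ is the gradient of $(\delta^2 + |\beps|_\bS^2)^{1/2}$, whose Hessian is positive definite.
Therefore, $\bTheta$ is monotone, and strongly monotone on bounded sets.

The force consists of wind stress, a body force, Coriolis and sea surface terms, ocean drag (with its dissipative sign) and basal stress:
\begin{equation}\label{eq:force}
    \begin{aligned}
    \bff(\bv,h,A) &= \bff_\ra + \rho h \bff_\ice - \rho h C_\cor (\bv - \bv_\ro)^\perp - c_\ro |\bv - \bv_\ro| (\bv - \bv_\ro)\\
    &\quad - k_2 (h - h_{\mathrm{crit}})_+ \, \mre^{-\alpha_\rb (1-A)} \frac{\bv}{|\bv| + v_\rb}.
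    \end{aligned}
\end{equation}
The constants $C_\cor$, $c_\ro$, $k_2$, $h_{\mathrm{crit}}$, $\alpha_\rb \ge 0$ and $v_\rb > 0$ are arbitrary.
The \emph{driving fields} $\bff_\ra$, $\bff_\ice$ and $\bv_\ro$ are given measurable functions of $(t,x)$, and we measure their size by
\begin{equation*}
    \ff \coloneqq |\bff_\ra| + |\bff_\ice| + |\bv_\ro| + |\bv_\ro|^2.
\end{equation*}

Throughout, we fix $p$, $q \in (1,\infty)$ with $\frac{1}{p} + \frac{1}{q} < \frac{1}{2}$, we assume $\ff \in \rL^p_{\mathrm{loc}}([0,\infty);\rL^q)$, and $\| \cdot \|_s$ is the norm of $\rL^s = \rL^s(G)$.
For a time interval $I$, let
\begin{equation*}
    \rD \coloneqq \rW^{2,q}(G)^2 \cap \rW_0^{1,q}(G)^2, \quad \rB \coloneqq (\rL^q(G)^2,\rD)_{1-1/p,p}, \quad \bE(I) \coloneqq \rW^{1,p}(I;\rL^q(G)^2) \cap \rL^p(I;\rD).
\end{equation*}
Thus, $\rB$ consists of the fields in $\rB_{qp}^{2-2/p}(G)^2$ that vanish on $\del G$.
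We have $\bE(I) \hookrightarrow \mathrm{BUC}(I;\rB)$ and $\rB \hookrightarrow \rC^1(\oG)^2$.
For bounded $I$, the embedding of $\bE(I)$ into $\rC(\overline{I};\rC^1(\oG)^2)$ is compact.
The phase space is
\begin{equation*}
    \cV \coloneqq \{(\bv,h,A) \in \rY : h > 0 \text{ and } A > 0 \text{ on } \oG\}, \quad \text{where } \rY \coloneqq \rB \times \rW^{1,q}(G) \times \rW^{1,q}(G).
\end{equation*}

\begin{defn}\label{def:strong}
A \emph{strong solution} on $[0,T]$ is a function $\bu \in \rC([0,T];\cV)$ with $\bv \in \bE(0,T)$ and $h$, $A \in \rW^{1,p}(0,T;\rL^q)$ that solves \eqref{eq:model} almost everywhere.
In the fully parabolic case, we also require $h$, $A \in \rL^p(0,T;\rW^{2,q})$ and the Neumann conditions.
\end{defn}

Unlike \cite{BM:26}, we prescribe no thresholds for $h$ and $A$.
The breakdown in Section~\ref{sec:breakdown} is therefore not caused by the crossing of such a threshold.

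By $\cE$ we denote the set of equilibria in the parabolic-hyperbolic case, i.e., of time-independent strong solutions for $\ff = 0$.

\begin{lem}\label{lem:energy}
Let $d_\rh = d_\rA = 0$ and $W(h,A) \coloneqq P^* h \int_1^A \mre^{-c^*(1-s)} s^{-1} \srd s$.
Every strong solution satisfies
\begin{equation}\label{eq:energy}
    \ddt \int_G \Bigl(\frac{\rho}{2} h |\bv|^2 + b W(h,A)\Bigr) \srd x + a \int_G P \, \bTheta(\beps(\bv)) : \beps(\bv) \srd x = \int_G \bff \cdot \bv \srd x.
\end{equation}
Moreover, $\cE = \{(0,h,A) \in \cV : (1-k_\rt) \nabla P(h,A) = 0\}$.
\end{lem}

\begin{proof}
Since $h \del_h W + A \del_A W - W = P$, the balance laws give $\del_t W + \dv(W \bv) = -P \dv \bv$.
Testing the momentum equation by $\bv$, we obtain \eqref{eq:energy}.
If $\ff = 0$, then $\bff \cdot \bv \le 0$.
An equilibrium thus has $\beps(\bv) = 0$, so $\bv = 0$ by Korn's inequality.
For $\bv = 0$, the system reduces to $b \nabla P = 0$.
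\end{proof}

We next compare two strong solutions $\bu_1$, $\bu_2$ with the same driving fields.
We write $(\bw,\xi,\zeta) \coloneqq \bu_1 - \bu_2$, $P_i \coloneqq P(h_i,A_i)$, $D \coloneqq \| \bu_1 - \bu_2 \|_2$ and
\begin{equation*}
    \sm \coloneqq \| \ff \|_q + \| \del_t \bv_2 \|_q + \sum_{i=1}^2 \bigl(\| \bv_i \|_{\rC^1} + \| \nabla h_i \|_q + \| \nabla A_i \|_q\bigr).
\end{equation*}
As $p > 2$, the function $\sm$ is locally square integrable in time.

\begin{lem}\label{lem:difference}
If $d_\rh = d_\rA = 0$, then
\begin{align}
    \ddt \int_G \frac{\rho}{2} h_1 |\bw|^2 \srd x + c \| \bw \|_{\rH^1}^2 &\le b \int_G (P_1 - P_2) \dv \bw \srd x + C \sm D \| \bw \|_{\rH^1}, \label{eq:diff v}\\
    \ddt \int_G \frac{\xi^2}{2} \srd x &\le -\int_G h_2 \, \xi \dv \bw \srd x + C \sm D (D + \| \bw \|_{\rH^1}), \label{eq:diff h}
\end{align}
and \eqref{eq:diff h} also holds for $(\zeta,A_2)$ in place of $(\xi,h_2)$.
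The constants $c$, $C > 0$ depend on the solutions only through upper bounds for $\| \bv_i \|_{\rC^1}$, $h_i$, $1/h_i$ and $A_i$.
In both the parabolic-hyperbolic and the fully parabolic case, strong solutions are uniquely determined by their initial values.
\end{lem}

\begin{proof}
The difference solves $\del_t \xi + \dv(\xi \bv_1 + h_2 \bw) = 0$, the analogous equation for $\zeta$, and
\begin{equation}\label{eq:diff eq}
    \rho h_1 \bigl(\del_t \bw + (\bv_1 \cdot \nabla) \bw\bigr) = \dv(\bsigma_1 - \bsigma_2) + \bm{d} + \bm{r}.
\end{equation}
Here $\bm{d} \coloneqq \bff(\bv_1,h_1,A_1) - \bff(\bv_2,h_1,A_1)$ satisfies $\bm{d} \cdot \bw \le 0$ and $|\bm{d}| \le C (1 + \ff) |\bw|$, while
\begin{equation*}
    |\bm{r}| \le C \bigl(|\bv_2| + |\nabla \bv_2| + |\del_t \bv_2| + \ff\bigr) |\bu_1 - \bu_2|.
\end{equation*}
Moreover,
\begin{equation}\label{eq:diff stress}
    \bsigma_1 - \bsigma_2 = a P_1 \bigl(\bTheta(\beps(\bv_1)) - \bTheta(\beps(\bv_2))\bigr) + a (P_1 - P_2) \bTheta(\beps(\bv_2)) - b (P_1 - P_2) \bI,
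\end{equation}
and the middle term is bounded by $C \sm D$ in $\rL^2$.
Since $q > 2$, we have $\| \phi_1 \phi_2 \phi_3 \|_1 \le C \| \phi_1 \|_q \| \phi_2 \|_2 \| \phi_3 \|_{\rH^1}$.
We test \eqref{eq:diff eq} by $\bw$ and use the strong monotonicity of $\bTheta$ and Korn's inequality to get \eqref{eq:diff v}.
Testing the equation for $\xi$ by $\xi$ gives \eqref{eq:diff h}.
Adding the three inequalities, we obtain uniqueness from the inequalities of Young and Gronwall.

In the fully parabolic case, the diffusion terms in \eqref{eq:diff h} have a favorable sign.
The only new term in \eqref{eq:diff v} is $\frac{\rho d_\rh}{2} \int_G \Delta h_1 |\bw|^2 \srd x \le C \| \nabla h_1 \|_\infty D \| \bw \|_{\rH^1}$.
As $\nabla h_1$ is bounded in this case, the same argument applies.
\end{proof}

\section{Global well-posedness close to arbitrary equilibria}\label{sec:global}

For $\omega > 0$, the subscript $\omega$ indicates a space of functions on $(0,\infty)$ with the weight $\mre^{\omega t}$.
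For instance, $\| \phi \|_{\rL^p_\omega(\rL^q)} = \| \mre^{\omega t} \phi \|_{\rL^p(0,\infty;\rL^q)}$ and $\| \bv \|_{\bE_\omega} = \| \mre^{\omega t} \bv \|_{\bE(0,\infty)}$.
Our first main result is the following.

\begin{thm}\label{thm:global}
Let $d_\rh = d_\rA = 0$, $k_\rt \in [0,1]$ and $\delta > 0$, and let $\bu_* = (0,h_*,A_*) \in \cE$ be any equilibrium.
There are $r_0$, $\omega$, $C > 0$ such that whenever
\begin{equation*}
    r \coloneqq \| \bu_0 - \bu_* \|_\rY + \| \ff \|_{\rL^p_\omega(\rL^q)} \le r_0,
\end{equation*}
system \eqref{eq:model} has a unique strong solution $\bu$ on $[0,\infty)$ with $\bu(0) = \bu_0$.
It has the following properties.
\begin{enumerate}[(a)]
    \item Velocity and pressure gradient decay exponentially:
    \begin{equation*}
        \| \bv \|_{\bE_\omega} + \sup_{t \ge 0} \mre^{\omega t} \bigl(\| \bv(t) \|_\rB + b \| \nabla P(h(t),A(t)) \|_q\bigr) \le C r.
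    \end{equation*}
    \item There is $\bu_\infty \in \cE$ with $\bu(t) \to \bu_\infty$ in $\rY$ as $t \to \infty$, and $\| \bu(t) - \bu_\infty \|_\infty \le C (r \mre^{-\omega t})^{1-2/q}$.
    \item The equilibrium is stable in $\rY$, that is, $\sup_{t \ge 0} \| \bu(t) - \bu_* \|_\rY \to 0$ as $r \to 0$.
\end{enumerate}
\end{thm}

\begin{rem}
The ratio $A/h$ is constant along particle paths.
Even for constant $\bu_*$, the limit $\bu_\infty$ is thus non-constant unless $A_0/h_0$ is constant.
By (c), bounds of the form $h_* > \kappa$ or $A_* < 1$ on $\oG$ persist for all times if $r$ is small.
\end{rem}

In the fully parabolic case, the following complements \cite[Thm.~4.1]{BM:26}.
We put $\rX_0 \coloneqq \rL^q(G)^4$ and $\rX_1 \coloneqq \rD \times \{\phi \in \rW^{2,q}(G) : \del_\nu \phi = 0\}^2$, and $\rX_\gamma \coloneqq (\rX_0,\rX_1)_{1-1/p,p}$.

\begin{prop}\label{prop:diffusive}
Let $d_\rh$, $d_\rA > 0$, $\bff \equiv 0$ and $k_\rt = 1$, and let $h_*$, $A_* > 0$ be constants.
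For every $\delta > 0$, the equilibrium $\bu_* = (0,h_*,A_*)$ is stable in $\rX_\gamma$.
Solutions that start sufficiently close to it are global and converge exponentially in $\rX_\gamma$ to a constant equilibrium.
\end{prop}

\subsection{Linear theory}
\

We split the force as $\bff = -\cK(\bv,h,A) \bv + \bff_1(t,x,\bv,h)$, where
\begin{equation*}
    \cK(\bv,h,A) \bw \coloneqq \rho h C_\cor \bw^\perp + \Bigl(c_\ro |\bv| + \frac{k_2 (h - h_{\mathrm{crit}})_+ \mre^{-\alpha_\rb(1-A)}}{|\bv| + v_\rb}\Bigr) \bw.
\end{equation*}
The matrix $\cK$ is locally Lipschitz continuous, and $|\bff_1| \le C \ff$ for bounded $\bv$ and $h$.
We fix $\bu_* \in \cE$ and set
\begin{equation*}
    P_* \coloneqq P(h_*,A_*), \qquad \gamma_* \coloneqq b (1 + c^* A_*) P_*, \qquad \cL \bw \coloneqq -\frac{a}{\delta} \dv\bigl(P_* \bS \beps(\bw)\bigr) + \cK(\bu_*) \bw.
\end{equation*}
Since $\dv \bS \beps(\bw) = e^{-2} \Delta \bw + \nabla \dv \bw$, the operator $\cL$ is strongly elliptic.
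By Korn's inequality, complex-valued fields satisfy
\begin{equation}\label{eq:coercive}
    \re \int_G \cL \bw \cdot \overline{\bw} \srd x \ge c \| \bw \|_{\rH^1}^2, \qquad \bw \in \rD.
\end{equation}

The second unknown is the pressure $\pi = b P$ modulo constants.
If $b > 0$, let $\rZ$ be the quotient of $\rW^{1,q}(G)$ by the constants, with norm $\| \nabla \pi \|_q$.
If $b = 0$, let $\rZ \coloneqq \{0\}$.
With $\bF_\omega \coloneqq \bE_\omega \times \rW^{1,p}_\omega(\rZ)$, we consider
\begin{equation}\label{eq:linear}
    \rho h_* \del_t \bw + \cL \bw + \nabla \pi = g_1, \qquad \del_t \pi + \gamma_* \dv \bw = g_2 \text{ in } \rZ, \qquad (\bw,\pi)(0) = (\bw_0,\pi_0).
\end{equation}

\begin{prop}\label{prop:linear}
There is $\omega > 0$ such that \eqref{eq:linear} has a unique solution $(\bw,\pi) \in \bF_\omega$ for all data
\begin{equation*}
    (g_1,g_2,\bw_0,\pi_0) \in \rL^p_\omega(\rL^q) \times \rL^p_\omega(\rZ) \times \rB \times \rZ,
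\end{equation*}
and the solution operator is bounded.
\end{prop}

\begin{proof}
On $\rL^q(G)^2 \times \rZ$, define $\cA(\bw,\pi) \coloneqq \bigl((\rho h_*)^{-1}(\cL \bw + \nabla \pi), \gamma_* \dv \bw\bigr)$ with domain $\rD \times \rZ$.
By Lemma~\ref{lem:elliptic}, a shift of $(\rho h_*)^{-1} \cL$ has maximal regularity.
If $\nabla \pi$ is omitted, we may first solve for $\bw$ and then integrate the equation for $\pi$, because $\bw \mapsto \gamma_* \dv \bw$ is bounded from $\rD$ to $\rZ$.
The omitted term is a bounded operator on the ground space.
Hence, a shift of $\cA$ has maximal regularity.
By Lemma~\ref{lem:shift}, it remains to show that $\lambda + \cA$ is bijective for $\re \lambda \ge 0$.

Let first $\lambda \neq 0$.
Then $(\lambda + \cA)(\bw,\pi) = (g_1,g_2)$ is equivalent to $\pi = \lambda^{-1}(g_2 - \gamma_* \dv \bw)$ and
\begin{equation*}
    \cL_\lambda \bw \coloneqq \lambda \rho h_* \bw + \cL \bw - \lambda^{-1} \nabla(\gamma_* \dv \bw) = \rho h_* g_1 - \lambda^{-1} \nabla g_2.
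\end{equation*}
We have $\re \lambda^{-1} \ge 0$ and $0 \le \gamma_* \in \rW^{1,q}$.
Thus, $\cL_\lambda$ is strongly elliptic, and it is a Fredholm operator of index zero from $\rD$ to $\rL^q(G)^2$ by Lemma~\ref{lem:elliptic}.
It also satisfies \eqref{eq:coercive}, so it is bijective.

Now let $\lambda = 0$.
If $b = 0$, the same argument applies to $\cL$.
If $b > 0$, then $P_*$ is constant and $\gamma_* > 0$ on $\oG$.
For $g \in \rW^{1,q}$, exactly one constant $c$ gives $(g+c)/\gamma_*$ mean zero.
Therefore, multiplication by $\gamma_*$ maps the functions of mean zero in $\rW^{1,q}$ isomorphically onto $\rZ$.
The multiple of $\nabla \dv \bw$ in $\cL \bw$ can be absorbed into $\nabla \pi$, and $\cK(\bu_*)$ is compact from $\rD$ to $\rL^q(G)^2$.
By Lemma~\ref{lem:Stokes}(a), $\cA$ is Fredholm of index zero.
If $\cA(\bw,\pi) = 0$, then $\dv \bw = 0$, since $\dv \bw$ has mean zero.
Testing by $\overline{\bw}$ and using \eqref{eq:coercive}, we get $\bw = 0$ and then $\pi = 0$.
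\end{proof}

\subsection{Lagrangian coordinates, nonlinear estimates and proof of Theorem~\ref{thm:global}}
\

Let $\omega$ be as in Proposition~\ref{prop:linear}.
For $\bw \in \bE_\omega$, we put
\begin{equation*}
    X(t,y) \coloneqq y + \int_0^t \bw(s,y) \srd s, \qquad F \coloneqq \nabla X, \qquad J \coloneqq \det F, \qquad \tilde h \coloneqq \frac{h_0}{J}, \qquad \tilde A \coloneqq \frac{A_0}{J}.
\end{equation*}
Thanks to the weight,
\begin{equation}\label{eq:flow}
    \int_t^\infty \| \bw(s) \|_{\rW^{2,q}} \srd s \le C \mre^{-\omega t} \| \bw \|_{\bE_\omega}.
\end{equation}
For small $\| \bw \|_{\bE_\omega}$, the extension of $X(t) - \mathrm{id}$ by zero therefore has Lipschitz constant at most $\frac{1}{2}$ on $\bR^2$.
Consequently, $X(t)$ is a bi-Lipschitz map of $\bR^2$ that fixes all points outside $G$, and so a $\rC^1$-diffeomorphism of $\oG$.
This includes $t = \infty$.

For $z = (h_0,A_0,F)$ and $M \in \bR^{2 \times 2}$, define the smooth functions
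\begin{equation*}
    \Psi(z,M) \coloneqq a P(\tilde h,\tilde A) \, \bTheta\bigl(\sym(M F^{-1})\bigr) \cof F, \qquad \Gamma(z,M) \coloneqq b (1 + c^* \tilde A) P(\tilde h,\tilde A) \tr(M F^{-1}).
\end{equation*}
The functions $\tilde h$ and $\tilde A$ solve the balance laws in Lagrangian coordinates.
Since $\del_t J = J \tr(\nabla \bw F^{-1})$, the relation $\pi = b P(\tilde h,\tilde A)$ in $\rZ$ is equivalent to $\del_t \pi = -\Gamma(z,\nabla \bw)$ with $\pi(0) = \pi_0 \coloneqq b P(h_0,A_0)$.
By the Piola identity, the momentum equation becomes
\begin{equation*}
    \rho h_0 \del_t \bw = \dv \Psi(z,\nabla \bw) - (\cof F) \nabla \pi - J \cK(\bw,\tilde h,\tilde A) \bw + J \bff_1(t,X,\bw,\tilde h).
\end{equation*}
Let $z_* \coloneqq (h_*,A_*,\bI)$ and $\Psi^\circ(z,M) \coloneqq \Psi(z,M) - \del_M \Psi(z_*,0) M$, and define $\Gamma^\circ$ in the same way.
We have $\del_M \Psi(z_*,0) \nabla \bw = \frac{a}{\delta} P_* \bS \beps(\bw)$ and $\del_M \Gamma(z_*,0) \nabla \bw = \gamma_* \dv \bw$.
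The Lagrangian system is thus \eqref{eq:linear} with $\bw_0 = \bv_0$, $g_1 = N_1 + N_3$ and $g_2 = N_2$, where
\begin{equation*}
    \begin{aligned}
        N_1 &\coloneqq \rho (h_* - h_0) \del_t \bw + \dv \Psi^\circ(z,\nabla \bw) + (\bI - \cof F) \nabla \pi + \bigl(\cK(\bu_*) - J \cK(\bw,\tilde h,\tilde A)\bigr) \bw,\\
        N_2 &\coloneqq -\Gamma^\circ(z,\nabla \bw), \qquad N_3 \coloneqq J \bff_1(t,X,\bw,\tilde h).
    \end{aligned}
\end{equation*}
We treat $N_3$ separately because the composition of an $\rL^q$-function with $X$ is not Lipschitz in $X$.

\begin{lem}\label{lem:nonlinear}
Let $R > 0$ be small, let $\| \bu_0 - \bu_* \|_\rY \le R$, and let $B_R$ be the closed ball of radius $R$ about zero in $\bF_\omega$.
Then the following holds with $C$ independent of $R$ and of the data.
\begin{enumerate}[(a)]
    \item The map $(N_1,N_2) \colon B_R \to \rL^p_\omega(\rL^q) \times \rL^p_\omega(\rZ)$ vanishes at zero and has Lipschitz constant at most $C R$.
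    \item The map $N_3 \colon B_R \to \rL^p_\omega(\rL^q)$ is continuous, has relatively compact range and is bounded by $C \| \ff \|_{\rL^p_\omega(\rL^q)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(\bw_i,\pi_i) \in B_R$ and $M_i \coloneqq \nabla \bw_i$ for $i = 1,2$.
By \eqref{eq:flow} and $\rB \hookrightarrow \rC^1$, we have uniformly in time
\begin{equation}\label{eq:uniform}
    \| z_i - z_* \|_{\rW^{1,q}} + \| \bw_i \|_{\rC^1} \le C R, \qquad \| z_1 - z_2 \|_{\rW^{1,q}} + \| \bw_1 - \bw_2 \|_{\rC^1} \le C \| \bw_1 - \bw_2 \|_{\bE_\omega}.
\end{equation}
The difference $\Psi^\circ(z_1,M_1) - \Psi^\circ(z_2,M_2)$ is the average of
\begin{equation*}
    \bigl(\del_M \Psi(z,M) - \del_M \Psi(z_*,0)\bigr)(M_1 - M_2) + \del_z \Psi(z,M) (z_1 - z_2)
\end{equation*}
over the segment of points $(z,M)$ between $(z_1,M_1)$ and $(z_2,M_2)$.
By the chain rule, the first coefficient is bounded by $C R$ in $\rL^\infty$ and by $C (R + \| M \|_{\rW^{1,q}})$ in $\rW^{1,q}$.
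The second one is bounded by $C \| M \|_{\rW^{1,q}}$ in $\rW^{1,q}$, since $\Psi(z,0) = 0$ for all $z$.
The product rule gives
\begin{equation*}
    \| \Psi^\circ(z_1,M_1) - \Psi^\circ(z_2,M_2) \|_{\rW^{1,q}} \le C R \| M_1 - M_2 \|_{\rW^{1,q}} + C \bigl(\| M_1 \|_{\rW^{1,q}} + \| M_2 \|_{\rW^{1,q}}\bigr) \| \bw_1 - \bw_2 \|_{\bE_\omega}.
\end{equation*}
The $\rL^p_\omega$-norm of the right-hand side is at most $C R \| \bw_1 - \bw_2 \|_{\bE_\omega}$.
The same proof applies to $\Gamma^\circ$.
Each remaining term of $N_1$ is the product of $\del_t \bw$, $\nabla \pi$ or $\bw$ with a coefficient.
By \eqref{eq:uniform}, this coefficient is bounded by $C R$ and is a Lipschitz function of $\bw \in \bE_\omega$, both in the supremum norm.
This proves (a).

The bound in (b) follows from $|\bff_1| \le C \ff$ and the substitution $x = X(t,y)$.
As $B_R$ is weakly sequentially compact, it suffices to show that $N_3$ maps weakly convergent sequences to convergent ones with the corresponding limit.
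If $\bw_n \rightharpoonup \bw$, then $\bw_n$, $X_n$ and $J_n$ converge uniformly on $[0,T] \times \oG$ for every $T$.
The operators $\phi \mapsto \phi \circ X_n$ are uniformly bounded on $\rL^p_\omega(\rL^q)$.
We have $\phi \circ X_n \to \phi \circ X$ in this space for continuous $\phi$ with compact support, and hence for all $\phi$.
We apply this to $\bff_\ra$, $\bff_\ice$, $\bv_\ro$ and $\ff$.
Every subsequence then has a further subsequence along which $N_3(\bw_n) \to N_3(\bw)$ almost everywhere, with a majorant in $\rL^p_\omega(\rL^q)$.
Dominated convergence yields the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Since $b \nabla P_* = 0$, we have $\| \bv_0 \|_\rB + \| \pi_0 \|_\rZ \le C r$.
For $U \in B_R$, let $\cT_1 U$ solve \eqref{eq:linear} with data $(N_1(U),N_2(U),\bv_0,\pi_0)$, and let $\cT_2 U$ solve it with data $(N_3(U),0,0,0)$.
By Proposition~\ref{prop:linear} and Lemma~\ref{lem:nonlinear}, there is $C_1 \ge 1$ such that $\| \cT_1 U + \cT_2 U' \|_{\bF_\omega} \le C_1 (r + R^2)$ for $U$, $U' \in B_R$ and small $R \ge r$.
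We take $R = 2 C_1 r$ and $r_0$ small.
Then $\cT_1 U + \cT_2 U' \in B_R$, the map $\cT_1$ is a strict contraction, and $\cT_2$ is continuous with relatively compact range.
Krasnoselskii's fixed point theorem provides a solution $(\bw,\pi) \in B_R$ of the Lagrangian system.

Let $Y(t) \coloneqq X(t)^{-1}$ and $\bu \coloneqq (\bw,\tilde h,\tilde A) \circ Y$.
Then
\begin{equation*}
    \nabla \bv = (\nabla \bw F^{-1}) \circ Y, \qquad \del_t \bv = (\del_t \bw - \nabla \bw F^{-1} \bw) \circ Y, \qquad b \nabla P(h,A) = (F^{-\top} \nabla \pi) \circ Y.
\end{equation*}
As $F^{-1}$ is bounded in $\rW^{1,q}$, these identities imply (a).

By density of smooth functions, $\phi \circ Y$ depends continuously in $\rW^{1,q}$ on the pair formed by $\phi \in \rW^{1,q}$ and the $\rC^1$-diffeomorphism $Y$ of $\oG$.
By \eqref{eq:flow}, the maps $t \mapsto (\tilde h,\tilde A)(t) \in \rW^{1,q}$ and $t \mapsto Y(t) \in \rC^1$ are continuous on $[0,\infty]$.
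They stay within distance $C r$ of $(h_*,A_*)$ and of the identity, respectively.
Hence, $\bu$ is a strong solution, (c) holds, and $\bu(t)$ has a limit $\bu_\infty \in \cV$.
This limit belongs to $\cE$ by (a) and Lemma~\ref{lem:energy}.
Moreover, \eqref{eq:flow} gives
\begin{equation*}
    \| (\tilde h,\tilde A)(t) - (\tilde h,\tilde A)(\infty) \|_\infty + \| Y(t) - Y(\infty) \|_\infty \le C r \mre^{-\omega t}.
\end{equation*}
The rate in (b) now follows from $\rW^{1,q}(G) \hookrightarrow \rC^{1-2/q}(\oG)$.
Uniqueness was shown in Lemma~\ref{lem:difference}.
\end{proof}

\subsection{Maximal tensile strength in the fully parabolic setting}
\

\begin{proof}[Proof of Proposition~\ref{prop:diffusive}]
We use the quasilinear formulation of \cite[Sec.~4]{BM:26}.
Its coefficients are smooth, and it has maximal regularity for every $\delta > 0$ by \cite[Prop.~3.6]{BM:26}.
We check the other hypotheses of Lemma~\ref{lem:PSZ}.
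Since $b = 0$, the linearization at $\bu_*$ is
\begin{equation*}
    \cA_0 (\bv,h,A) = \Bigl(-\frac{P_*}{\rho h_* \delta} \dv \bS \beps(\bv), \; -d_\rh \Delta h + h_* \dv \bv, \; -d_\rA \Delta A + A_* \dv \bv\Bigr).
\end{equation*}
This operator is triangular.
Its first diagonal entry has spectrum in $(0,\infty)$, and the other two are Neumann Laplacians.
Thus, $\sigma(\cA_0) \subset [0,\infty)$, and the kernel consists of the constant states $(0,h,A)$.
As $\dv \bv$ has mean zero, the range consists of the triples whose last two components have mean zero.
So the range complements the kernel.

Let $\bu$ be an equilibrium close to $\bu_*$ in $\rX_\gamma$.
Testing its momentum equation by $\bv$ yields $c \| \bv \|_{\rH^1}^2 \le C \| \nabla \bv \|_\infty \| \bv \|_2^2$, whence $\bv = 0$.
Then $h$ and $A$ are constant by the balance laws.
Near $\bu_*$, the equilibria therefore form the plane $\bu_* + \ker \cA_0$, and Lemma~\ref{lem:PSZ} applies.
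\end{proof}

\section{Time-periodic solutions in the parabolic-hyperbolic setting}\label{sec:periodic}

In this section, $d_\rh = d_\rA = 0$, and the driving fields have period $T > 0$.
By Lemma~\ref{lem:energy}, periodic solutions cannot be locally unique unless the conserved quantities are fixed.
For constants $h_*$, $A_* > 0$ and $\bu_* = (0,h_*,A_*)$, we therefore introduce
\begin{equation*}
    \cM \coloneqq \Bigl\{(\bv,h,A) \in \cV : \frac{A}{h} \equiv \frac{A_*}{h_*} \text{ and } \int_G (h - h_*) \srd x = 0\Bigr\} \qquad \text{and} \qquad \epsilon \coloneqq \| \ff \|_{\rL^p(0,T;\rL^q)}.
\end{equation*}
The set $\cM$ is invariant, because $A/h$ is transported and the mass is conserved.

\begin{thm}\label{thm:periodic}
Let $d_\rh = d_\rA = 0$ and $\delta > 0$.
\begin{enumerate}[(i)]
    \item Let $k_\rt \in [0,1)$.
    There are $r_1$, $\epsilon_1$, $\omega_1$, $C > 0$ such that for $\epsilon \le \epsilon_1$, there is exactly one $T$-periodic strong solution $\bu_\per$ with $\bu_\per(0) \in \cM$ and $\| \bu_\per(0) - \bu_* \|_\rY \le r_1$.
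    It satisfies $\sup_t \| \bu_\per(t) - \bu_* \|_\rY \le C \epsilon$.
    Every $\bu_0 \in \cM$ with $\| \bu_0 - \bu_* \|_\rY \le r_1$ gives rise to a global strong solution $\bu$, and
    \begin{equation*}
        \| \bu(t) - \bu_\per(t) \|_2 \le C \mre^{-\omega_1 t} \| \bu_0 - \bu_\per(0) \|_2, \qquad t \ge 0.
    \end{equation*}
    \item Let $k_\rt = 1$, $\bff_\ra = \bv_\ro = 0$ and $\bff_\ice = \nabla \phi$ for a non-constant function $\phi \in \rC^1(\oG)$.
    Then there is no time-periodic strong solution of any period or size.
\end{enumerate}
\end{thm}

\begin{rem}
For small time-independent driving fields, such as a steady wind, the uniqueness in (i) shows that $\bu_\per$ is stationary.
General source terms in the balance laws, which are admitted in \cite[Thm.~5.2]{BM:26}, cannot be allowed without diffusion.
Indeed, a continuous source $f_\rA$ in the equation for $A$ alone changes $A/h$ at the rate $f_\rA/h$ along particle paths.
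Boundary points do not move, so there is no periodic solution if $f_\rA$ is always positive at one of them.
\end{rem}

The proof of (i) rests on a uniform bound and on a contraction estimate in $\rL^2$.

\begin{lem}\label{lem:bounded}
Let $k_\rt < 1$ and $\bu_0 \in \cM$, and let $r \coloneqq \| \bu_0 - \bu_* \|_\rY + \epsilon$ be sufficiently small.
Then the strong solution with initial value $\bu_0$ is global, and $\| \bu(t) - \bu_* \|_\rY + \| \bv \|_{\bE(t,t+T)} \le C r$ for all $t \ge 0$.
\end{lem}

\begin{proof}
On $\cM$, we have $P = \hat P(h) \coloneqq P(h,A_* h/h_*)$, and $\hat P' \ge P^* \mre^{-c^*}$.
Since $b > 0$, Poincar\'e's inequality gives $\| \bu - \bu_* \|_\rY \le C (\| \bv \|_\rB + b \| \nabla P \|_q)$ for $\bu \in \cM$.
Let $T_1$ be a multiple of $T$.
We apply Theorem~\ref{thm:global} with the driving fields set to zero after $T_1$.
For small $r$, we obtain a solution on $[0,T_1]$ with
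\begin{equation*}
    \| \bv \|_{\bE(0,T_1)} + \sup_{t \in [0,T_1]} \mre^{\omega t} \| \bu(t) - \bu_* \|_\rY \le C_1 \bigl(\| \bu_0 - \bu_* \|_\rY + C_2(T_1) \epsilon\bigr),
\end{equation*}
where $C_1$ does not depend on $T_1$.
Fix $T_1$ with $C_1 \mre^{-\omega T_1} \le \frac{1}{2}$.
Then $\| \bu(T_1) - \bu_* \|_\rY$ is at most the maximum of $\| \bu_0 - \bu_* \|_\rY$ and $C_2(T_1) \epsilon$.
The argument can thus be repeated on all intervals $[n T_1,(n+1) T_1]$.
\end{proof}

\begin{lem}\label{lem:contraction}
There are $\omega_1$, $C > 0$ such that any two solutions as in Lemma~\ref{lem:bounded}, with the same driving fields and sufficiently small $r$, satisfy $\| \bu_1(t) - \bu_2(t) \|_2 \le C \mre^{-\omega_1 t} \| \bu_1(0) - \bu_2(0) \|_2$.
\end{lem}

\begin{proof}
We use the notation of Lemma~\ref{lem:difference}, whose constants are now uniform.
We have $\zeta = A_* \xi/h_*$ and $\| h_i - h_* \|_\infty \le C \sm$.
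With $\kappa_* \coloneqq b \hat P'(h_*) > 0$, it follows that $|b (P_1 - P_2) - \kappa_* \xi| \le C \sm |\xi|$.
If we add $\kappa_*/h_*$ times \eqref{eq:diff h} to \eqref{eq:diff v}, the leading terms on the right cancel, and
\begin{equation}\label{eq:contr 1}
    \ddt \int_G \Bigl(\frac{\rho}{2} h_1 |\bw|^2 + \frac{\kappa_*}{2 h_*} \xi^2\Bigr) \srd x + c \| \bw \|_{\rH^1}^2 \le C \sm D (D + \| \bw \|_{\rH^1}).
\end{equation}
As $\xi$ has mean zero, we may set $\bphi \coloneqq \cB \xi$ with the operator $\cB$ of Lemma~\ref{lem:Stokes}(b).
Then $\| \bphi \|_{\rH^1} \le C \| \xi \|_2$ and $\| \del_t \bphi \|_2 \le C \| \xi \bv_1 + h_2 \bw \|_2 \le C (\sm D + \| \bw \|_2)$.
By \eqref{eq:diff eq} and \eqref{eq:diff stress},
\begin{equation}\label{eq:contr 2}
    \begin{aligned}
        \ddt \int_G \rho h_1 \bw \cdot \bphi \srd x
        &= \int_G \Bigl(-(\bsigma_1 - \bsigma_2) : \nabla \bphi + (\bm{d} + \bm{r}) \cdot \bphi + \rho h_1 \bw \cdot \bigl(\del_t \bphi + (\bv_1 \cdot \nabla) \bphi\bigr)\Bigr) \srd x\\
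        &\ge \frac{\kappa_*}{2} \| \xi \|_2^2 - C \| \bw \|_{\rH^1}^2 - C \sm D^2.
    \end{aligned}
\end{equation}
We subtract a small multiple of \eqref{eq:contr 2} from \eqref{eq:contr 1} and use Young's inequality.
This yields a functional $E$, comparable to $D^2$, with $E' + c E \le C \sm^2 E$.
By Lemma~\ref{lem:bounded}, $\int_t^{t+T} \sm^2 \srd s \le C r^2$ for all $t$.
For small $r$, the assertion follows from Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
For (i), choose $r_1$ so that both lemmas apply when $r \le 2 r_1$, and take $\epsilon_1$ much smaller than $r_1$.
Let $\bu$ be the solution with $\bu(0) = \bu_*$.
Then $\| \bu(nT) - \bu_* \|_\rY \le C \epsilon \le r_1$ for all $n$.
Lemma~\ref{lem:contraction}, applied to $\bu$ and $\bu(\cdot + T)$, shows that $\bu(nT)$ is a Cauchy sequence in $\rL^2$.
By weak compactness, its limit lies in $\cM$ and has distance at most $C \epsilon$ from $\bu_*$ in $\rY$.
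Let $\bu_\per$ be the solution that starts at this limit.
Applying Lemma~\ref{lem:contraction} to $\bu_\per$ and $\bu(\cdot + nT)$, we get $\bu_\per(T) = \lim_n \bu((n+1)T) = \bu_\per(0)$.
So $\bu_\per$ is periodic by uniqueness.
The remaining assertions follow directly from the two lemmas.

In (ii), we have $\int_G \bff \cdot \bv \srd x \le \int_G \rho h \nabla \phi \cdot \bv \srd x = \ddt \int_G \rho h \phi \srd x$.
Integrating \eqref{eq:energy} over a period, we find that a periodic solution has $\bv = 0$.
Since $b = 0$, also $\bsigma = 0$.
The momentum equation then states that $\rho h \nabla \phi = 0$, a contradiction.
\end{proof}

\section{Finite-time breakdown of strong solutions}\label{sec:breakdown}

Our last result shows that the global existence theorems do not extend to general data.

\begin{thm}\label{thm:breakdown}
Let $\bff \equiv 0$ and $\delta > 0$, and let $\bu_* = (0,h_*,A_*)$ with constants $h_*$, $A_* > 0$.
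Suppose that either
\begin{enumerate}[(i)]
    \item $d_\rh = d_\rA = 0$, $k_\rt \in [0,1)$ and $G = \{|x| < R\}$, or
    \item $d_\rh$, $d_\rA > 0$, $k_\rt \in [0,1]$ and $G = \{R_1 < |x| < R\}$ with $R_1 > 0$.
\end{enumerate}
Then for every $\epsilon > 0$, there is $\bu_0 \in \cV$ with $\bu_0 - \bu_* \in \rC_c^\infty(G)^4$ and $\| \bu_0 - \bu_* \|_\infty < \epsilon$ such that \eqref{eq:model} has no strong solution on $[0,\epsilon]$ with initial value $\bu_0$.
In case \emph{(ii)}, one can take $h_0 = h_*$ and $A_0 = A_*$.
\end{thm}

By the local theory \cite[Thms.~3.1 and~3.8]{BM:26}, strong solutions do exist for a short time.
The data below contain a smoothed compression front of small height and of width $\ell$, and we bound their existence time by $C \ell$.
To smooth the front, we fix $\psi \in \rC^\infty(\bR;[0,1])$ with $\psi = 1$ on $(-\infty,-1]$ and $\psi(s) + \psi(-s) = 1$.

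\subsection{Radial solutions, barriers and a lemma on minima}
\

From now on, $r = |x|$.
For $\bff \equiv 0$, the system is invariant under rotations and reflections.
By uniqueness, radial data lead to solutions of the form $\bv = v(t,r) x/r$, $h = h(t,r)$, $A = A(t,r)$.
In the polar frame, $\beps = \diag(\eps_1,\eps_2)$ with $\eps_1 = \del_r v$ and $\eps_2 = v/r$.
We write $\bTheta = \diag(\Theta_1,\Theta_2)$ and $\bg \coloneqq a \bTheta - b \bI = \diag(g_1,g_2)$.
The momentum equation is
\begin{equation}\label{eq:radial}
    \rho h (\del_t v + v \del_r v) = \del_r (P g_1) + \frac{P (g_1 - g_2)}{r}.
\end{equation}
Let $\lambda \coloneqq (1 + e^{-2})^{1/2} > 1$, $\nu \coloneqq (1 - e^{-2})/(1 + e^{-2}) \in [0,1)$ and $\Lambda \coloneqq b + a \lambda$.
Then
\begin{equation}\label{eq:Theta radial}
    |\beps|_\bS^2 = \lambda^2 \bigl((\eps_1 + \nu \eps_2)^2 + (1 - \nu^2) \eps_2^2\bigr), \qquad \Theta_1 = \frac{\lambda^2 (\eps_1 + \nu \eps_2)}{\sqrt{\delta^2 + |\beps|_\bS^2}},
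\end{equation}
and the same holds with the indices exchanged.
In particular, $g_1 - g_2$ has the sign of $\eps_1 - \eps_2$.
Since $\bTheta : \beps \ge |\beps|_\bS - \delta$ and $|\beps|_\bS \ge \lambda |\tr \beps| - \lambda |\eps_2|$, we obtain
\begin{equation}\label{eq:saturation}
    |\Theta_i| \le \lambda, \qquad g_1 \ge -\Lambda, \qquad (\bTheta + \lambda \bI) : \beps \ge -\delta - \lambda |\eps_2|.
\end{equation}

By \eqref{eq:Theta radial}, we have $g_1 = 0$ if $\eps_1 = \varphi(\eps_2)$, where
\begin{equation*}
    \varphi(s) \coloneqq -\nu s + \frac{b}{\lambda \sqrt{a^2 \lambda^2 - b^2}} \sqrt{\delta^2 + \lambda^2 (1 - \nu^2) s^2}.
\end{equation*}
This function is smooth and globally Lipschitz.
For $s \in \bR$, let $V_s$ be the solution of $V_s' = \varphi(V_s/r)$ on $(0,R]$ with $V_s(R) = s$.
These profiles have no radial stress, whatever the value of $P$.
They can therefore serve as barriers without any information on $\nabla P$.

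\begin{lem}\label{lem:barrier}
In either case of Theorem~\ref{thm:breakdown}, let $\bu$ be a radial strong solution on $[0,T]$ with $0 \le v(0,\cdot) \le 1$.
\begin{enumerate}[(a)]
    \item It holds that $v \ge V_0$.
    \item In case \emph{(ii)}, there is $K > 0$, independent of the solution, such that $|v| \le K$ provided that $T \le 1/K$ and $A \le 2 A_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V(t,r) = V_{s(t)}(r)$ for a smooth function $s$, and put
\begin{equation*}
    \beps_V \coloneqq \diag(\del_r V,V/r), \qquad \cD \coloneqq \del_t V + V \del_r V + \frac{P g_2(\beps_V)}{\rho h r}.
\end{equation*}
Since $g_1(\beps_V) = 0$, equation \eqref{eq:radial} gives
\begin{equation*}
    \rho h (\del_t + v \del_r)(v - V) = \frac{x}{r} \cdot \dv\bigl(P (\bg(\beps) - \bg(\beps_V))\bigr) - \rho h (v - V) \del_r V - \rho h \cD.
\end{equation*}
Let $z = \min(v - V,0)$ if $\cD \le 0$ everywhere, or $z = \max(v - V,0)$ if $\cD \ge 0$ everywhere.
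Suppose that $z$ vanishes at $t = 0$, on $\del G$ and, for the disc, in a fixed neighborhood of the origin.
We test by $z$ and use the strong monotonicity of $\bg$ to find
\begin{equation*}
    \ddt \int_G \frac{\rho}{2} h z^2 \srd x + c \| \nabla z \|_2^2 \le C \| z \|_2^2 - \rho d_\rh \int_G z \nabla h \cdot \nabla z \srd x.
\end{equation*}
The constants may depend on the solution.
If $d_\rh > 0$, then $\nabla h$ is bounded.
In both cases, $z = 0$ by Gronwall's inequality.

For (a), take $V = V_0$.
If $b = 0$, which only occurs on the annulus, then $V_0 = 0$ and $\cD = 0$.
If $b > 0$, then $\varphi > 0$ on $(-\infty,0]$, so $V_0$ is negative and increasing on $(0,R)$.
It follows that $g_2(\beps_V) \le g_1(\beps_V) = 0$ and $\cD \le 0$.
On the disc, $v > V_0$ near the origin, because $|v| \le C r$.
This proves (a).

For (b), the variational equation shows that $\del_s V_s \ge c > 0$ on $[R_1,R]$, uniformly in $s$.
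Choose $s_0$ with $V_{s_0} \ge 1$ on $[R_1,R]$, and let $s(t) = s_0 + K t \in [s_0,s_0+1]$.
As $P/h$ is bounded for $A \le 2 A_*$, we have $\cD \ge c K - C$ with $C$ independent of $K$ and of the solution.
For large $K$, we conclude that $-K \le V_0 \le v \le V_{s_0+1} \le K$.
\end{proof}

The contradiction will come from the following elementary fact.

\begin{lem}\label{lem:minimum}
For $c_1$, $c_2$, $K > 0$, there is $c_3 > 0$ with the following property.
Let $I$ be a compact interval, $0 \le \Phi \in \rC^1([0,T] \times I)$, and $0 \le \kappa \in \rC([0,T])$ with $\int_0^t \kappa \srd s \le K t$ for all $t$.
Assume that
\begin{enumerate}[(a)]
    \item $\del_t \Phi \le -c_1 + \kappa(t) (\Phi + \sqrt{\Phi})$ at every point $(t,y)$ with $\del_y \Phi(t,y) = 0$, and
    \item $\Phi \ge c_2$ on $[0,T] \times \del I$.
\end{enumerate}
If $\min_I \Phi(0,\cdot) < c_3$, then $T \le \frac{2}{c_1} \min_I \Phi(0,\cdot)$.
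\end{lem}

\begin{proof}
Choose $c_3 \le c_2$ with $K (c_3 + \sqrt{c_3}) \le c_1/2$.
The function $\phi(t) \coloneqq \min_I \Phi(t,\cdot)$ is Lipschitz.
For almost every $t$, we have $\phi'(t) \le \del_t \Phi(t,y)$ at each minimizer $y$.
As long as $\phi < c_3$, the minimizers are interior by (b), and (a) yields $\phi(t) \le \phi(0) - c_1 t/2$.
So $\phi$ never reaches $c_3$, and the claim follows from $\phi(T) \ge 0$.
\end{proof}

\subsection{The parabolic-hyperbolic case}
\

We use the mass coordinate $m = \int_0^r \rho h \, s \srd s \in [0,M]$, which is constant along particle paths, and the specific volume $\tau = 1/(\rho h)$.
Let $\tau_+ \coloneqq 1/(\rho h_*)$.
Our data will satisfy $A/h \equiv A_*/h_*$, so that
\begin{equation*}
    P = \Pi(\tau) \coloneqq \frac{P^* \mre^{-c^*}}{\rho \tau} \exp\Bigl(\frac{c^* A_* \tau_+}{\tau}\Bigr), \qquad \text{with } \Pi' < 0 < \Pi''.
\end{equation*}
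In this subsection, $\del_t$ is taken at fixed $m$.
With $\sigma_i = \Pi(\tau) g_i$, the equations are
\begin{equation}\label{eq:mass coordinates}
    \del_t r = v, \qquad r \del_m r = \tau, \qquad \del_t \tau = \del_m (r v) = \tau \tr \beps, \qquad \del_t v = r \del_m \sigma_1 + \frac{\tau (\sigma_1 - \sigma_2)}{r}.
\end{equation}

\subsubsection{The initial data}
\

By \eqref{eq:saturation}, we have $\sigma_1 \ge -\fp(\tau)$ for the plastic pressure $\fp \coloneqq \Lambda \Pi$.
Let $c_0 \coloneqq (-\fp'(\tau_+))^{1/2}$.
For $\tau_- \in (\tau_+/2,\tau_+)$, put
\begin{equation*}
    U \coloneqq \frac{\fp(\tau_-) - \fp(\tau_+)}{c_0}, \qquad \alpha_- \coloneqq \frac{U}{R}, \qquad \alpha_+ \coloneqq 0, \qquad \beta_\pm \coloneqq b - \frac{2 a \alpha_\pm}{\sqrt{\delta^2 + 4 \alpha_\pm^2}}.
\end{equation*}
Then $\bg(\alpha_\pm \bI) = -\beta_\pm \bI$.
The index $-$ refers to a slightly thicker core that expands slowly, and the index $+$ to a thin coastal strip at rest.
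For a small $L > 0$, the mass of this strip, define $m_0$ by $\tau_- m_0 + \tau_+ L = R^2/2$, and let $M \coloneqq m_0 + L$.
For $0 < \ell < L/2$, the data are
\begin{equation}\label{eq:data}
    \tau_0 = \tau_+ + (\tau_- - \tau_+) \, \psi\Bigl(\frac{m - m_0}{\ell}\Bigr), \qquad v_0 = \alpha_- r \, \psi\Bigl(\frac{m - m_0}{\ell}\Bigr), \qquad \frac{r^2}{2} = \int_0^m \tau_0 \srd m',
\end{equation}
together with $h_0 = 1/(\rho \tau_0)$ and $A_0 = A_* h_0/h_*$.
By the symmetry of $\psi$, the value $m = M$ corresponds to $r = R$, and $\bu_0 - \bu_* \in \rC_c^\infty(G)^4$.
We fix $\tau_-$ so close to $\tau_+$ that $\| \bu_0 - \bu_* \|_\infty < \epsilon$, $U \le 1$ and $\beta_- > 0$.
The last condition uses $k_\rt < 1$.

We will choose a weight $\mu \in (0,1)$, then $L$, and finally $\ell$.
Constants $C$ and $O$-terms are independent of all three, while $C_L$ may depend on $\mu$ and $L$ but not on $\ell$.
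Let $\bu$ be a strong solution with data \eqref{eq:data} on $[0,T]$, where $T \le 1$.

Set $I \coloneqq [m_0 - L,M]$, and fix a smooth function $\chi \colon [0,M] \to [0,1]$ with $\chi = 1$ on $I$ and $\chi = 0$ on $[0,m_0 - 2L]$.
On $\supp \chi$, we have $R^2 - r^2 \le 6 \tau_+ L$ initially.
By Lemma~\ref{lem:barrier}(a), $\del_t (R - r) = -v \le C (R - r)$ as long as $r \ge R/2$.
For small $L$, Gronwall's inequality gives
\begin{equation}\label{eq:strip}
    R - r \le C L \le \frac{R}{2} \quad \text{and} \quad v \ge -C L \qquad \text{on } [0,T] \times \supp \chi.
\end{equation}

\subsubsection{Two relative energies}
\

We have no pointwise bounds for $\tau$ that are uniform in $\ell$.
For this reason, we use the plastic pressure only near the coast, and we truncate it for thick ice.
Let $\Pi_1(\tau) \coloneqq \Pi(\max\{\tau,\tau_+/2\})$, so that $\Pi_1 \le \Pi$ and $\tau \Pi_1(\tau) \le C$.
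We define
\begin{equation*}
    \begin{gathered}
        \fp_\pm(m,\tau) \coloneqq \beta_\pm \Pi(\tau) + (\Lambda - \beta_\pm) \chi(m) \Pi_1(\tau), \qquad \bar\fp_\pm(m) \coloneqq \fp_\pm(m,\tau_\pm), \qquad w_\pm \coloneqq v - \alpha_\pm r,\\
        H_\pm(m,\tau) \coloneqq \int_{\tau_\pm}^\tau \bigl(\bar\fp_\pm(m) - \fp_\pm(m,s)\bigr) \srd s, \qquad \eta_\pm \coloneqq \frac{w_\pm^2}{2} + H_\pm, \qquad j_\pm \coloneqq r (\sigma_1 + \bar\fp_\pm) w_\pm.
    \end{gathered}
\end{equation*}
We have $\beta_\pm H_\pm^0 \le H_\pm \le \Lambda H_\pm^0$, where $H_\pm^0(\tau) \coloneqq \int_{\tau_\pm}^\tau (\Pi(\tau_\pm) - \Pi(s)) \srd s$.
The function $H_\pm^0$ is convex with a non-degenerate minimum at $\tau_\pm$, and $H_-^0 - H_+^0$ is affine.
Therefore,
\begin{equation}\label{eq:eta coercive}
    |w_\pm| + |\tau - \tau_\pm| \le C (\eta_\pm + \sqrt{\eta_\pm}) \qquad \text{and} \qquad \eta_- \le C (1 + \eta_+).
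\end{equation}

\begin{lem}\label{lem:balance}
The functions $\del_t \eta_\pm - \del_m j_\pm$ are continuous on $[0,T] \times [0,M]$, and
\begin{equation*}
    \del_t \eta_\pm - \del_m j_\pm \le C \chi + C_L (\eta_\pm + \sqrt{\eta_\pm}).
\end{equation*}
\end{lem}

\begin{proof}
We drop the index $\pm$, except on $\fp_\pm$ and $\tau_\pm$.
From \eqref{eq:mass coordinates}, we get $\del_m (r w) = \tau \tr(\beps - \alpha \bI)$ and $w \, \del_t v = \del_m (r \sigma_1 w) - \tau \bsigma : (\beps - \alpha \bI)$.
Also, $\del_t H = (\bar\fp_\pm - \fp_\pm) \tau \tr \beps$.
Hence,
\begin{equation}\label{eq:balance}
    \del_t \eta - \del_m j = -\tau (\bsigma + \fp_\pm \bI) : (\beps - \alpha \bI) + 2 \alpha \tau (\bar\fp_\pm - \fp_\pm) - \alpha v w - r w \, \del_m \bar\fp_\pm,
\end{equation}
and the right-hand side is continuous.
We decompose
\begin{equation*}
    \bsigma + \fp_\pm \bI = (\Pi - \chi \Pi_1) \bigl(\bg(\beps) - \bg(\alpha \bI)\bigr) + a \chi \Pi_1 (\bTheta + \lambda \bI).
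\end{equation*}
By monotonicity, the first part contributes a non-positive term to \eqref{eq:balance}.
By \eqref{eq:saturation} and \eqref{eq:strip}, the second part contributes at most $C \chi (1 + |v|/r) \le C \chi + C |w|$.
The second term in \eqref{eq:balance} is non-positive for $\tau \le \tau_\pm$.
For $\tau \ge \tau_\pm$, it is at most $C \tau \min\{1,\tau - \tau_\pm\} \le C (\tau - \tau_\pm)$.
Finally, $-\alpha v w \le \alpha^2 R |w|$, and the last term is at most $C_L |w|$.
We conclude by \eqref{eq:eta coercive}.
\end{proof}

The next lemma is the decisive step.
It uses that the compressive stress cannot exceed $\fp(\tau)$, and that $\fp$ is strictly convex.

\begin{lem}\label{lem:interface}
There are $\mu \in (0,1)$ and $c_1 > 0$ such that for all sufficiently small $L$ and all $\ell < L/2$, we have $\mu j_- - j_+ \le -2 c_1$ at every point of $[0,T] \times I$ where $\eta_+ = \mu \eta_-$.
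\end{lem}

\begin{proof}
On $I$, we have $\fp_\pm(m,\tau) = \fp(\tau)$ for $\tau \ge \tau_+/2$, and $H_\pm$ does not depend on $m$.
In $(\mu j_- - j_+)/r$, the coefficient of $\sigma_1$ is
\begin{equation*}
    \mu w_- - v = -\mu U r/R - (1 - \mu) v \le -\mu U/2 + C L,
\end{equation*}
by \eqref{eq:strip}.
We take $L \le \mu$ so small that this is negative.
Then $\sigma_1 \ge -\fp(\tau)$ implies
\begin{equation}\label{eq:flux}
    \frac{\mu j_- - j_+}{r} \le \mu \bigl(\fp(\tau_-) - \fp(\tau)\bigr) w_- + \bigl(\fp(\tau) - \fp(\tau_+)\bigr) v.
\end{equation}
Let $\eta_+ = \mu \eta_-$ with small $\mu$.
By \eqref{eq:eta coercive}, $\eta_+ \le C \mu$.
Thus $v$, $\tau - \tau_+$ and $w_- + U$ are all $O(\sqrt{\mu})$.
The first term on the right of \eqref{eq:flux} equals $-\mu c_0 U^2 + O(\mu^{3/2})$.
Up to errors $O(\mu^{3/2})$ in each step, the second one is
\begin{equation*}
    -c_0^2 (\tau - \tau_+) v \le \frac{c_0}{2} \bigl(v^2 + c_0^2 (\tau - \tau_+)^2\bigr) = c_0 \eta_+ = c_0 \mu \eta_- = c_0 \mu \Bigl(\frac{U^2}{2} + H_-(\tau_+)\Bigr).
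\end{equation*}
Altogether,
\begin{equation*}
    \frac{\mu j_- - j_+}{r} \le -c_0 \mu \Bigl(\frac{U^2}{2} - H_-(\tau_+)\Bigr) + C \mu^{3/2}.
\end{equation*}
By strict convexity, $-\fp'(s) > c_0^2$ for $s < \tau_+$.
Consequently,
\begin{equation*}
    H_-(\tau_+) = \int_{\tau_-}^{\tau_+} \bigl(\fp(\tau_-) - \fp(s)\bigr) \srd s < \int_{\tau_-}^{\tau_+} \bigl(\fp(\tau_-) - \fp(s)\bigr) \frac{-\fp'(s)}{c_0^2} \srd s = \frac{U^2}{2}.
\end{equation*}
It remains to fix $\mu$ small and to recall that $r \ge R/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:breakdown} in case \emph{(i)}]
For $y \in I$, let
\begin{equation*}
    \Phi(t,y) \coloneqq \mu \int_0^y \eta_-(t,m) \srd m + \int_y^M \eta_+(t,m) \srd m.
\end{equation*}
The fluxes $j_-$ at $m = 0$ and $j_+$ at $m = M$ vanish.
By Lemma~\ref{lem:balance}, $\Phi$ is of class $\rC^1$, with
\begin{equation*}
    \del_y \Phi = \mu \eta_- - \eta_+ \qquad \text{and} \qquad \del_t \Phi \le \mu j_- - j_+ + C L + C_L (\Phi + \sqrt{\Phi}).
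\end{equation*}
We fix $L$ so small that Lemma~\ref{lem:interface} applies and $C L \le c_1$.
Then condition (a) of Lemma~\ref{lem:minimum} holds with $\kappa = C_L$.

We turn to (b).
Since $A/h$ is constant, $W(h,A)$ is bounded from below, and \eqref{eq:energy} gives $\int_0^M v^2 \srd m \le C$.
Let $\theta \ge 0$ be a smooth function with integral one and compact support in $(m_0 + L/2,M)$.
Then $\int \theta \tau_0 \srd m = \tau_+$, and $|\ddt \int \theta \tau \srd m| = |\int \theta' r v \srd m| \le C_L$.
So there is $T_0 \in (0,1]$, independent of $\ell$, such that
\begin{equation*}
    \frac{\tau_+ - \tau_-}{2} \le \int_0^M \theta (\tau - \tau_-) \srd m \le C_L \bigl(\Phi(t,M) + \sqrt{\Phi(t,M)}\bigr) \qquad \text{for } t \le \min\{T,T_0\},
\end{equation*}
where we used \eqref{eq:eta coercive}.
A function $\theta$ supported in $(m_0 - L,m_0 - L/2)$ bounds $\Phi(t,m_0 - L)$ from below in the same way, after reducing $T_0$.
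If $T \le T_0$, then (b) thus holds with $c_2$ independent of $\ell$.

Finally, $\Phi(0,m_0) \le C \ell$ by \eqref{eq:data}.
For small $\ell$, Lemma~\ref{lem:minimum} shows that $T \le T_0$ implies $T \le 2 C \ell/c_1$.
If $\ell$ is small enough, there is therefore no strong solution on $[0,\min\{\epsilon,T_0\}]$.
\end{proof}

\subsection{The fully parabolic case}
\

Here, diffusion keeps $h$ and $A$ almost constant for a short time.
The momentum equation then behaves like the Burgers equation, and no weight is needed.

\begin{proof}[Proof of Theorem~\ref{thm:breakdown} in case \emph{(ii)}]
Fix $0 < U < \min\{1,\epsilon\}$ and $r_* \in (R_1,R)$, and let $\psi_0 \in \rC_c^\infty((R_1,R);[0,1])$ be equal to one near $r_*$.
We take
\begin{equation*}
    v_0(r) = U \psi_0(r) \, \psi\Bigl(\frac{r - r_*}{\ell}\Bigr), \qquad h_0 = h_*, \qquad A_0 = A_*.
\end{equation*}
Let $\bu$ be a strong solution on $[0,T]$.
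As before, $\ell < L/2$, the constants $C$ are independent of $L$ and $\ell$, and $C_L$ is independent of $\ell$.

\emph{Step 1: uniform bounds.}
As long as $h/h_*$, $A/A_* \in [\frac{1}{2},2]$ and $t \le 1/K$, Lemma~\ref{lem:barrier}(b) gives $|v| \le K$.
Radial functions on the annulus satisfy $\| \phi \|_\infty^2 \le C \| \phi \|_2 \| \phi \|_{\rH^1}$.
By the spectral theorem and duality, the Neumann heat semigroup satisfies $\| \mre^{s \Delta} \dv(h \bv) \|_{\rH^k} \le C s^{-(1+k)/2} \| h \bv \|_2$ for $k = 0,1$ and bounded $s$.
Duhamel's formula thus yields $\| h(t) - h_* \|_\infty \le C t^{1/4}$, and likewise for $A$.
By continuity, there is $T_0 > 0$, independent of $\ell$, such that these bounds hold on all of $[0,T]$ if $T \le T_0$, which we now assume.
Testing the balance laws by $h - h_*$ and $A - A_*$, we also find $\int_0^t (\| \nabla h \|_2^2 + \| \nabla A \|_2^2) \srd s \le C t$.
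Hence, the continuous function $\kappa_0 \coloneqq 1 + \| \nabla h \|_2 + \| \nabla A \|_2$ satisfies $\int_0^t \kappa_0 \srd s \le C t$.

\emph{Step 2: the relative energies.}
With $Q \coloneqq a P (\Theta_1 + \lambda)/(\rho h)$, equation \eqref{eq:radial} takes the form
\begin{equation}\label{eq:Burgers}
    \del_t v + v \del_r v = \del_r Q + E, \qquad |E| \le C (1 + |\del_r h| + |\del_r A|).
\end{equation}
By \eqref{eq:saturation} and the boundedness of $\eps_2$, we have $0 \le Q \le C$ and $Q \del_r v \ge -C$.
Let $I \coloneqq [r_* - L,r_* + L]$, and let $0 \le \chi \le 1$ be smooth, equal to one on $I$ and supported in $[r_* - 2L,r_* + 2L]$.
We take $L$ so small that $\psi_0 = 1$ on $\supp \chi$.
With $U_- \coloneqq U$, $U_+ \coloneqq 0$ and $w_\pm \coloneqq v - U_\pm$, set
\begin{equation*}
    \eta_\pm \coloneqq \chi^2 \frac{w_\pm^2}{2}, \qquad j_\pm \coloneqq \chi^2 \Bigl(Q w_\pm - \frac{w_\pm^3}{3} - U_\pm \frac{w_\pm^2}{2}\Bigr), \qquad \Phi(t,y) \coloneqq \int_{R_1}^y \eta_- \srd r + \int_y^R \eta_+ \srd r.
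\end{equation*}
Multiplying \eqref{eq:Burgers} by $\chi^2 w_\pm$, we get $\del_t \eta_\pm - \del_r j_\pm \le C \chi^2 + C_L (1 + |E|) \sqrt{\eta_\pm}$.
The left-hand side is continuous in time with values in $\rL^1$.
So $\Phi$ is of class $\rC^1$, and
\begin{equation*}
    \del_t \Phi \le j_- - j_+ + C L + C_L \kappa_0(t) \sqrt{\Phi}.
\end{equation*}

\emph{Step 3: conclusion.}
If $y \in I$ and $\del_y \Phi = 0$, then $v = U/2$, and
\begin{equation*}
    j_- - j_+ = -U Q - \frac{U^3}{24} \le -\frac{U^3}{24}.
\end{equation*}
For a fixed small $L$, condition (a) of Lemma~\ref{lem:minimum} holds with $c_1 = U^3/48$ and $\kappa = C_L \kappa_0$.
Next, let $\theta \ge 0$ be smooth with integral one and support in $(r_* + L/2,r_* + L)$, where $v_0 = 0$.
By \eqref{eq:Burgers} and Step~1, $|\int \theta v(t) \srd r| \le C_L t$.
After reducing $T_0$, we obtain $U/2 \le \int \theta |w_-| \srd r \le C_L \Phi(t,r_* + L)^{1/2}$.
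The left endpoint of $I$ is treated in the same way, using that $v_0 = U$ on $(r_* - L,r_* - L/2)$.
This proves (b) with $c_2$ independent of $\ell$.
Since $\Phi(0,r_*) \le U^2 \ell$, Lemma~\ref{lem:minimum} gives $T \le 96 \, \ell/U$ for small $\ell$.
If $\ell$ is small enough, there is thus no strong solution on $[0,\min\{\epsilon,T_0\}]$.
\end{proof}

\section{Conclusion and outlook}

Diffusion in the balance laws is not needed for the stability of an ice cover at rest.
For $k_\rt < 1$, it is not needed for periodic solutions either.
It does change the final state, since only the pressure is equilibrated without it.
On the other hand, neither diffusion nor the regularization of the stress makes the model globally well-posed in the class of strong solutions.
A global theory for general data has to work with a weaker notion of solution.

Theorem~\ref{thm:breakdown} has limitations.
Its proof relies on radial symmetry, so it covers neither general domains nor the Coriolis force, and it leaves out $k_\rt = 1$ in the parabolic-hyperbolic case.
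The argument suggests that a shock forms, but we do not determine the nature of the singularity.
The singular limit $\delta \to 0$ for the coupled system is not addressed here.

\appendix

\section{Maximal regularity and auxiliary results}\label{sec:tools}

An operator $\cA$ on a Banach space $\rX$ is said to have \emph{maximal regularity} if for every $g \in \rL^p(0,\infty;\rX)$, the problem $u' + \cA u = g$, $u(0) = 0$ has a unique solution in $\rW^{1,p}(0,\infty;\rX) \cap \rL^p(0,\infty;\rD(\cA))$.
Initial values in $(\rX,\rD(\cA))_{1-1/p,p}$ can then be prescribed as well.
A \emph{shift} of $\cA$ is an operator $\cA + \lambda_0$ with $\lambda_0 \ge 0$.

The first lemma is a case of \cite[Thm.~8.2]{DHP:03}.
For Dirichlet conditions, the Lopatinskii-Shapiro condition follows from strong ellipticity, see \cite[Sec.~6.2.5]{PS:16}.

\begin{lem}\label{lem:elliptic}
Let $\cL$ be a second-order system with principal part $-\sum_{j,k} a^{jk} \del_j \del_k$, where $a^{jk} \in \rC(\oG;\bC^{2 \times 2})$, and with lower-order coefficients in $\rL^q$, $q > 2$.
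Assume that $\re \sum_{j,k} \xi_j \xi_k \, a^{jk} \eta \cdot \overline{\eta} \ge c |\xi|^2 |\eta|^2$ for $\xi \in \bR^2$ and $\eta \in \bC^2$.
Then a shift of $\cL$, with domain $\rD$, is invertible and has maximal regularity on $\rL^q(G)^2$.
In particular, $\cL \colon \rD \to \rL^q(G)^2$ is Fredholm of index zero.
\end{lem}

\begin{lem}[{\cite{Dor:93}, \cite[Sec.~3.5]{PS:16}}]\label{lem:shift}
Suppose that a shift of $\cA$ has maximal regularity.
Then the same is true for every bounded perturbation of $\cA$.
If, in addition, $\lambda + \cA$ is invertible for all $\re \lambda \ge 0$, then $\cA - \omega$ has maximal regularity for some $\omega > 0$.
\end{lem}

In the next lemma, $\rL_0^s$ is the space of $\rL^s$-functions of mean zero.
For (a), see \cite{FS:94}, and for (b), see \cite[Sec.~III.3]{Gal:11}.

\begin{lem}\label{lem:Stokes}
\begin{enumerate}[(a)]
    \item The map $(\bw,\pi) \mapsto (-\Delta \bw + \nabla \pi,\dv \bw)$ is an isomorphism from $\rD \times (\rW^{1,q}/\bC)$ onto $\rL^q(G)^2 \times (\rW^{1,q} \cap \rL_0^q)$.
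    \item There is a bounded linear operator $\cB \colon \rL_0^2 \to \rH_0^1(G)^2$, the Bogovskii operator, with $\dv \cB \xi = \xi$ and $\| \cB \dv \bw \|_2 \le C \| \bw \|_2$ for all $\bw \in \rH_0^1(G)^2$.
\end{enumerate}
\end{lem}

The last tool is the generalized principle of linearized stability.

\begin{lem}[{\cite[Thm.~2.1]{PSZ:09}}]\label{lem:PSZ}
Let $u_* \in \rX_1$ be an equilibrium of $u' + \cA(u) u = F(u)$.
Assume that $(\cA,F)$ is a $\rC^1$-map from a neighborhood of $u_*$ in $\rX_\gamma$ to $\cL(\rX_1,\rX_0) \times \rX_0$, and that a shift of $\cA(u_*)$ has maximal regularity.
Let $\cA_0$ be the linearization at $u_*$.
Suppose that the equilibria near $u_*$ form a finite-dimensional $\rC^1$-manifold in $\rX_1$ with tangent space $\ker \cA_0$ at $u_*$, that $\rX_0$ is the direct sum of the kernel and the range of $\cA_0$, and that $\sigma(\cA_0) \setminus \{0\} \subset \{\re \lambda > 0\}$.
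Then $u_*$ is stable in $\rX_\gamma$, and solutions starting close to $u_*$ are global and converge exponentially in $\rX_\gamma$ to an equilibrium.
\end{lem}

\end{document}
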